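\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mainth}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\area}{area}

\subjclass[2020]{Primary 37F46; Secondary 37F10, 37F50}
\keywords{quadratic rational maps, bifurcation loci, multipliers,
Koenigs coordinates, parabolic implosion, quadratic differentials}

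\begin{document}

\title{Bifurcation loci of the two critical points
in $\Per_1(\lambda)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the family $f_t(z)=\lambda z/(z^2+tz+1)$, $t\in\bC$, of
critically marked quadratic rational maps with a fixed point of a given
multiplier $\lambda\ne0$. We show that, for every $\lambda$, neither of the
bifurcation loci of the critical points $\pm1$ contains the other. This
answers a question of DeMarco, Wang, and Ye. For $|\lambda|>1$, the proof
rests on a rigidity theorem: if a fixed point attracts both critical points
all the way up to an arc of indifferent multipliers $\mu$, then their
Koenigs coordinates $u_1,u_2$ satisfy $u_2^2=\mu^mu_1^2$ for some integer
$m$, unless one of them vanishes identically. For an irrationally
indifferent $\lambda$, we show that exactly one critical point bifurcates
at the parameters where the other two fixed points collide. This uses an
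estimate for quadratic differentials and the Mother Hedgehog theorem of
Dudko and Lyubich.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Ma\~n\'e--Sad--Sullivan \cite{MSS} and Lyubich
\cite{Lyubich83}, the bifurcations in a holomorphic family $(f_t)$ of
rational maps are governed by the critical points. A marked critical point
$c$ is \emph{passive} at $t_0$ if $\{t\mapsto f_t^n(c(t))\}_n$ is a normal
family near $t_0$, and is \emph{active} otherwise. The set where $c$ is
active is its \emph{bifurcation locus}. In a one-parameter family, it is
the support of the bifurcation measure of $c$, which has continuous
potentials (DeMarco \cite{DeMarco01}, Dujardin--Favre \cite{DF08}).
Coincidence of such measures, or of the corresponding currents, is known
to be very restrictive; see Baker--DeMarco \cite{BD13}, Ji--Xie \cite{JX},
and Bianchi--He \cite{BH}. In polynomial families, the escaping parameters
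tie the measure to its support through harmonic measure. In families of
rational maps there is no such tie, and much less is known about
coincidence of the loci themselves. In this paper we settle this problem
for Milnor's lines $\Per_1(\lambda)$ of quadratic rational maps
\cite{Milnor93}.

\subsection{The lines $\Per_1(\lambda)$}\label{sec:lines}

Fix $\lambda\in\bC\setminus\{0\}$. The quadratic rational maps with marked
critical points and a fixed point of multiplier $\lambda$ are parametrized
by
\begin{equation}\label{eq:family}
 f_t(z)=\frac{\lambda z}{z^2+tz+1},\quad t\in\bC.
\end{equation}
Let $\Bif^\pm_\lambda\subset\bC$ be the bifurcation locus of the critical
point $\pm1$. Since $f_{-t}(z)=-f_t(-z)$, we have
$\Bif^-_\lambda=-\Bif^+_\lambda$.

DeMarco--Wang--Ye \cite[Theorem 1.2]{DWY} showed that the two bifurcation
measures are distinct for every $\lambda$. They also observed that, for
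some $\lambda$ such as $\lambda=-4$, computer pictures of the two loci are
nearly the same, and asked whether $\Bif^+_\lambda\ne\Bif^-_\lambda$ for
every $\lambda$ \cite[Question 2.4]{DWY}. They verified this for
$|\lambda|<1$ and for $\Re\lambda>1$, where all the maps $f_t$, with at
most two exceptions, have an attracting fixed point \cite[Lemma 2.3]{DWY}.
We show that the answer is always affirmative.

\begin{mainth}\label{th:main}
For every $\lambda\in\bC\setminus\{0\}$, both
$\Bif^+_\lambda\setminus\Bif^-_\lambda$ and
$\Bif^-_\lambda\setminus\Bif^+_\lambda$ are non-empty, and they have
Hausdorff dimension two.
\end{mainth}

The question in \cite{DWY} also asks for an explanation of the
near-coincidence in the pictures. Our proof is not quantitative and does
not address that point.

\subsection{Rigidity along an arc of indifferent multipliers}

Let $f(0)=0$ and $f'(0)=\mu$ with $0<|\mu|<1$. The Koenigs function
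$\phi=\lim_{n\to\infty}\mu^{-n}f^n$ is holomorphic on the basin of $0$, and
satisfies $\phi\circ f=\mu\phi$. The case $|\lambda|>1$ of Theorem
\ref{th:main} is deduced from a local statement about an arbitrary family.

\begin{mainth}\label{th:rigid}
Let $V$ be a small disk centered at a point of $\partial\bD$, and let
$(f_\mu)_{\mu\in V}$ be a holomorphic family of quadratic rational maps
with marked critical points $c_1,c_2$ such that $f_\mu(0)=0$ and
$f_\mu'(0)=\mu$. Assume that both critical points are attracted to $0$ for
every $\mu\in V\cap\bD$, and set $u_j(\mu):=\phi_\mu(c_j(\mu))$. If
neither $u_1$ nor $u_2$ vanishes identically, then there is $m\in\bZ$ such
that
\begin{gather*}
 u_2(\mu)^2=\mu^m u_1(\mu)^2\quad\text{on }V\cap\bD.
\end{gather*}
\end{mainth}

The squares cannot be removed, since $u_2=-u_1$ for
$f_\mu(z)=\mu z/(1+z^2)$. Theorem \ref{th:rigid} also applies to many
families other than \eqref{eq:family}.

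\begin{corollary}\label{th:poly}
Consider a holomorphic family of quadratic rational maps with marked
critical points over a connected Riemann surface. If it is not stable, and
one of its members is conjugate to a polynomial with disconnected Julia
set, then the bifurcation loci of the two critical points are distinct.
\end{corollary}

The study of the Koenigs coordinate of a critical point as a bounded
holomorphic function of the multiplier goes back to Yoccoz
\cite{Yoccoz95}, and the use of two successive parabolic implosions to
Shishikura \cite{Shishikura98}. The new ingredient in Theorem
\ref{th:rigid} is Lemma \ref{th:enter}. There the Riemann--Lebesgue lemma,
applied on $\partial\bD$, shows that both critical orbits enter the
linearization domain in a time which stays bounded as $|\mu|\to1$.

\subsection{Irrationally indifferent multipliers}

When $|\lambda|=1$, no fixed point of $f_t$ is attracting with both
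critical points in its basin, so Theorem \ref{th:rigid} does not apply.
The case of a root of unity is easy. In the remaining case, which includes
Cremer points, we examine the parameters $t=\pm2\sqrt{1-\lambda}$, where
the two non-zero fixed points of $f_t$ collide.

\begin{mainth}\label{th:neutral}
Let $\lambda=e^{2\pi i\theta}$ with $\theta\in\bR\setminus\bQ$. Then each
of the two parameters $t=\pm2\sqrt{1-\lambda}$ belongs to exactly one of
$\Bif^+_\lambda$ and $\Bif^-_\lambda$.
\end{mainth}

The proof uses the work of Dudko--Lyubich \cite{DL} on quadratic
\emph{polynomials}, through Theorem \ref{th:DL} below. We pass from
polynomials to rational maps by a quantitative form of the quadratic
differential method of Epstein \cite{Epstein99} and Levin \cite{Levin11},
and by an area estimate modeled on Ha\"{\i}ssinsky's parabolic surgery
\cite{Haissinsky98}.

Section \ref{sec:prelim} contains the known facts that we use. In Section
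\ref{sec:main}, we derive Theorem \ref{th:main} and Corollary
\ref{th:poly} from Theorems \ref{th:rigid} and \ref{th:neutral}. These two
theorems are proved in Sections \ref{sec:rigid} and \ref{sec:neutral},
which are independent of each other. The area estimate is carried out in
Appendix \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

We write $\bD(a,r)=\{|z-a|<r\}$ and $\bH=\{\Im\zeta>0\}$. The letter $C$
denotes positive constants which may change from line to line.

\subsection{Koenigs and Fatou coordinates}\label{sec:coord}

Let $f$ be a quadratic rational map fixing $0$.

Suppose first that $0<|f'(0)|<1$. The Koenigs function $\phi$ vanishes
exactly at the iterated preimages of $0$. Its local inverse $\psi$ at $0$
extends to a maximal disk $\bD(0,r)$. It extends further to a continuous
injection of the closed disk into the basin, and $\psi(\partial\bD(0,r))$
contains a critical point of $f$ \cite[Lemma 8.5]{Milnor06}.

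Suppose next that $f'(0)$ is a root of unity of order $q$. The attracting
petals form cycles of length $q$, each of which attracts a critical point.
The fixed point is \emph{non-degenerate} if there is one cycle, and
\emph{degenerate} if there are two. On the basin of a cycle of petals there
is a Fatou coordinate $\Phi$, unique up to an additive constant, which
satisfies $\Phi\circ f=\Phi+1/q$ and maps each of the $q$ (suitably chosen)
petals conformally onto a right half-plane. We call the inverse maps
$\chi_l$, $l\in\bZ/q\bZ$, the \emph{inverse branches} of $\Phi$, and label
them so that
\begin{equation}\label{eq:branches}
 f\circ\chi_l(\zeta)=\chi_{l+1}(\zeta+1/q).
\end{equation}
Let $c$ be a critical point in this basin, and normalize $\Phi(c)=0$. We
say that $c$ is \emph{exposed} if some $\chi_l$ continues analytically to
the quadrant $\{\Re\zeta>0,\ \Im\zeta>0\}$ and tends to $c$ as $\zeta\to0$
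in it.

\begin{lemma}\label{th:degenerate}
If $0$ is a degenerate parabolic fixed point, then both critical points
are exposed.
\end{lemma}

\begin{proof}
The basin of each cycle of petals contains exactly one critical point $c$.
By \eqref{eq:branches}, the $\chi_l$ continue from $\{\Re\zeta>x\}$ to
$\{\Re\zeta>x-1/q\}$ as long as their images omit $f(c)$. Since
$\Phi(f(c))=1/q$, they continue to $\{\Re\zeta>0\}$. By Picard's theorem
they do not continue to $\bC$, so $\chi_{l+1}(1/q)=f(c)$ for some $l$.
As $c$ is the only preimage of $f(c)$, we get $\chi_l(\zeta)\to c$ as
$\zeta\to0$.
\end{proof}

\subsection{Parabolic implosion}\label{sec:implosion}

Let $(f_\mu)$ be a holomorphic family of quadratic rational maps with
$f_\mu(0)=0$ and $f'_\mu(0)=\mu$, defined near a root of unity
$\omega=e^{2\pi ip/q}$ of order $q$. Assume that $0$ is non-degenerate for
$f_\omega$. Fix a Fatou coordinate $\Phi$, a component $B$ of the
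immediate basin, and the inverse branch $\chi$ with values in $B$.

Let $\Psi:\bC\to\bP^1$ be the extended inverse Fatou coordinate of the
repelling petal adjacent to $B$ on the side $\Im\Phi\to+\infty$. It is
univalent on a left half-plane, satisfies
$\Psi(\zeta+1)=f_\omega^q(\Psi(\zeta))$, and maps an upper half-plane into
$B$. Let $\tilde U$ be the component of the preimage of the Fatou set under
$\Psi$ which contains this half-plane. The lifted horn map
\begin{gather*}
 E:=\Phi\circ\Psi:\tilde U\to\bC
\end{gather*}
commutes with $\zeta\mapsto\zeta+1$, and we normalize $\Psi$ so that
$E(\zeta)=\zeta+o(1)$ as $\Im\zeta\to+\infty$. On an upper half-plane,
$\Psi\circ E^{-1}$ is an analytic continuation of $\chi$. The \emph{horn
map} $h:U\to\bC$ is defined on the hyperbolic domain
$U:=e^{2\pi i\tilde U}\cup\{0\}$ by
\begin{gather*}
 h(e^{2\pi i\zeta})=e^{2\pi iE(\zeta)},\quad h(w)=w+O(w^2).
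\end{gather*}

\begin{theorem}[{see \cite{BE02}}]\label{th:covering}
The map $h:U\setminus\{0\}\to\bC\setminus\{0\}$ is a ramified covering,
that is, it is proper on every component of the preimage of a small disk.
Each of its critical values is of the form $e^{2\pi i\Phi(a)}$, where
$a\in B$ is in the forward orbit of a critical point of $f_\omega$.
\end{theorem}

Choose $p',q'\in\bZ$ with $p'q-pq'=1$, and set
\begin{equation}\label{eq:phase}
 q_n:=q'+qn\quad\text{and}\quad
 \mu_n(\sigma):=\exp\Bigl(2\pi i\,
 \frac{p'+p(n-\sigma)}{q'+q(n-\sigma)}\Bigr).
\end{equation}
Then $\mu_n(\sigma)\to\omega$ as $n\to\infty$, and $|\mu_n(\sigma)|<1$ for
$\sigma\in\bH$. For large $n$, $\mu_n(0)$ is a root of unity of order
$q_n$. The following is Lavaurs's theorem \cite{Lavaurs89}. See
\cite{Shishikura00} for the normalization of the phase, and also
\cite{Kapiamba} for general $p/q$.

\begin{theorem}\label{th:lavaurs}
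Locally uniformly in $(z,\sigma)\in B\times\bC$,
\begin{gather*}
 \lim_{n\to\infty}f_{\mu_n(\sigma)}^{q_n}(z)
 =L_\sigma(z):=\Psi(\Phi(z)+\sigma).
\end{gather*}
\end{theorem}

\subsection{Indifferent quadratic polynomials}\label{sec:hedgehog}

For $\alpha\beta\ne1$, the map
\begin{gather*}
 F_{\alpha,\beta}(z):=\frac{z(z+\alpha)}{\beta z+1}
\end{gather*}
fixes $0$ and $\infty$ with multipliers $\alpha$ and $\beta$, and its third
fixed point is $(1-\alpha)/(1-\beta)$. When $\Re(\alpha\beta)<1$, we use
the principal square root to write its critical points as
\begin{gather*}
 c=-\frac{\alpha}{1+\sqrt{1-\alpha\beta}},\quad
 c'=-\frac{1+\sqrt{1-\alpha\beta}}{\beta},
 \quad\text{and set}\quad z_k(\alpha,\beta):=F_{\alpha,\beta}^k(c).
\end{gather*}
If $\alpha,\beta\in\bD$, then $c$ is attracted to $0$ and $c'$ to
$\infty$, and the Julia set is a quasicircle separating the two basins
(see \cite{Milnor93}).

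The next statement is \cite[Theorem 1.2 and \S1.2, (III) and (VI)]{DL};
see also \cite[\S2]{Lim}. Properties (III) and (VI) belong to the Sector
Bounds Theorem, which is stated in \cite{DL} and proved in a companion
paper of the same authors.

\begin{theorem}[Dudko--Lyubich]\label{th:DL}
For every irrational $\theta$, the critical orbit of the polynomial
$F_{e^{2\pi i\theta},0}$ lies in a compact invariant set $H_\theta$, the
Mother Hedgehog, which depends continuously on
$\theta\in\bR\setminus\bQ$ in the Hausdorff topology. It is a union of arcs
issuing from $0$, disjoint away from $0$, which the polynomial permutes as
the rotation by $\theta$ does. In particular, $H_\theta$ does not contain
the fixed point $1-e^{2\pi i\theta}$.
\end{theorem}

In Appendix \ref{sec:appendix}, we deduce the following bound.

\begin{lemma}\label{th:initial}
Let $\lambda=e^{2\pi i\theta}$ with $\theta$ irrational. There are
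$A_0,\eta_0>0$ such that $|z_k(\alpha,\beta)|\le A_0$ for every $k\ge0$,
every $\alpha\in\bD\cap\bD(\lambda,\eta_0)$, and every real
$\beta\in(1-\eta_0,1)$.
\end{lemma}

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{th:poly}}
\label{sec:main}

In this section we assume Theorems \ref{th:rigid} and \ref{th:neutral}.

\begin{lemma}\label{th:component}
Let $(f_s)_{s\in S}$ be a holomorphic family of quadratic rational maps
over a connected Riemann surface, with marked critical points $c_1,c_2$
and a marked fixed point $p(s)$ of multiplier $\mu(s)$. Let $A$ be a
component of $\{|\mu|<1\}$ which contains a zero of $\mu$, and let
$A_j\subset A$ be the open set where $c_j$ is attracted to $p$. If
$A\ne S$ and both $A_1$ and $A_2$ are non-empty, then exactly one critical
point is active at some point of $A$.
\end{lemma}

\begin{proof}
We have $A=A_1\cup A_2$. Suppose that $A_j\ne A$ for some $j$. At a
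boundary point of $A_j$ in $A$, the point $c_j$ is active by Vitali's
theorem, while the other critical point is attracted to $p$ and so is
passive. It therefore suffices to exclude the case $A_1=A_2=A$.

In that case, the Koenigs coordinates $u_1,u_2$ of the critical points are
defined on $A\setminus\{\mu=0\}$, up to a common non-zero factor depending
on the chart at $p$. Since $A\ne S$, the function $\mu$ is non-constant,
and $\partial A$ contains a point at which $\mu$ is a local coordinate. By
Theorem \ref{th:rigid} and analytic continuation, one of the identities
\begin{equation}\label{eq:three}
 u_1\equiv0,\qquad u_2\equiv0,\qquad u_2^2\equiv\mu^mu_1^2
\end{equation}
holds on $A\setminus\{\mu=0\}$.

Let $\mu(s_0)=0$ with $s_0\in A$, and label the critical points so that
$c_1(s_0)=p(s_0)$. Then $p(s_0)$ is totally invariant, so the orbit of
$c_2(s_0)$ never lands on it. Hence $u_2$ has at most countably many
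zeros. Let $p'(s)$ be the other preimage of $p(s)$. It equals $p(s)$
exactly at the zeros of $\mu$. Since $f_s^n(c_2(s))\to p(s)$ uniformly near
$s_0$, Hurwitz's theorem yields, for large $n$, a point $s_n\ne s_0$ close
to $s_0$ such that $f_{s_n}^n(c_2(s_n))=p'(s_n)$. Then $u_2(s_n)=0$. On the
other hand $u_1(s_n)\neq0$, because some critical point satisfies
$|\phi|=r>0$. Thus none of the identities \eqref{eq:three} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:poly}]
After a finite branched covering of the base, we can mark a fixed point
which is the point at infinity of the given polynomial. Let $A$ be the
component of $\{|\mu|<1\}$ containing that polynomial. Then $A_1$ and $A_2$
are non-empty. If $A\ne S$, then Lemma \ref{th:component} applies. If
$A=S$, then some $A_j\ne A$ because the family is not stable, and the first
paragraph of the preceding proof applies.
\end{proof}

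\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to find a parameter at which exactly one critical point is
active. Indeed, near such a parameter the bifurcation locus of the family
is that of one critical point only, and it has Hausdorff dimension two by
McMullen \cite{McMullen00}. The symmetry $t\mapsto-t$ then gives the
statement for the other critical point.

The case $|\lambda|<1$ is \cite[Proposition 2.2 and Lemma 2.3]{DWY}, and
the case of an irrationally indifferent $\lambda$ follows from Theorem
\ref{th:neutral}.

Let $\lambda$ be a root of unity of order $q$. The multiplicity of $0$ as
a fixed point of $f_t^q$ is constant outside a finite set of parameters.
The set $\Bif^+_\lambda$ is infinite, since it is non-empty
\cite[Proposition 2.2]{DWY} and is the support of a measure without atoms.
Pick $t_0\in\Bif^+_\lambda$ outside that finite set. The attracting petals
persist near $t_0$, so a critical point in the parabolic basin of $f_{t_0}$
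is passive at $t_0$. Such a critical point exists, and it must be $-1$.

Finally let $|\lambda|>1$. For $s\in S:=\bC\setminus\{0\}$ and
\begin{equation}\label{eq:cover}
 t(s):=\frac{\lambda-1-s^2}{s},
\end{equation}
the point $s$ is a fixed point of $f_{t(s)}$ with multiplier
$\mu(s)=(1-s^2)/\lambda$. The set $A=\{s\in S:|1-s^2|<|\lambda|\}$ is
bounded, and it is connected because $0\in\bD(1,|\lambda|)$. At
$s=\pm1\in A$, the marked fixed point is the critical point $\pm1$. Hence
Lemma \ref{th:component} applies. Since $s\mapsto t(s)$ is open, a critical
point is active at $s$ if and only if it is active at $t(s)$.
\end{proof}

\section{Proof of Theorem \ref{th:rigid}}\label{sec:rigid}

Write $\mu=e^{2\pi i\tau}$ and $\delta:=\log(1/|\mu|)=2\pi\Im\tau$. By the
identity theorem, we are free to shrink $V$. We take $V$ to be a disk in
the coordinate $\tau$ with center on $\bR$, so that $W:=V\cap\bD$ is a
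half-disk with diameter $I:=V\cap\partial\bD$. We may assume that
$\delta<1/2$ on $W$, and that three distinct repelling periodic points,
different from $0$, move holomorphically over a neighborhood of
$\overline V$. For $\mu\in W$, let $\psi_\mu$ and $r(\mu)$ be as in
Subsection \ref{sec:coord}.

\subsection{Entering the linearization domain}

\begin{lemma}\label{th:enter}
After shrinking $V$, there are $N\in\bN$, $M\ge1$, and holomorphic
functions $a_1\equiv1,a_2,\ldots$ on $W$ such that $\sum_ka_k(\mu)w^k$ has
radius of convergence $r(\mu)$ and, for $j=1,2$ and every $k$,
\begin{gather}
 |a_k(\mu)|\,|\mu^{N-1}u_j(\mu)|^k\le M\quad\text{and}\label{eq:coeff}\\
 f_\mu^N(c_j(\mu))=\psi_\mu(\mu^Nu_j(\mu))\quad\text{on }W.\label{eq:enter}
\end{gather}
\end{lemma}

\begin{proof}
Using the modular function, we obtain universal coverings $\Pi_\mu$ of the
complement of the three repelling points which depend holomorphically on
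$\mu$, satisfy $\Pi_\mu(0)=0$ and $\Pi_\mu'(0)=1$, and are defined on round
disks contained in a fixed disk $\bD(0,M)$. Let
\begin{gather*}
 \tilde\psi_\mu(w)=\sum_{k\ge1}a_k(\mu)w^k
\end{gather*}
be the lift of $\psi_\mu$ which fixes $0$. It is univalent, and it maps the
closed disk of radius $r=r(\mu)$ into the domain of $\Pi_\mu$. By the
maximality of $r$, its radius of convergence is exactly $r$. Moreover,
$|a_k|\le Mr^{-k}$, and in particular $r\le M$. The map $f_\mu$ sends
$\bD(0,\delta/C)$ injectively into itself, so $\phi_\mu$ is univalent
there, and Koebe's theorem gives $r\ge\delta/C$.

Fix $j$, and write $c=c_j$, $u=u_j$, and $A_k:=a_ku^k$. The maps
$\mu\mapsto f_\mu^n(c(\mu))$ omit the three repelling points on $W$, so
they have holomorphic lifts $G_n:W\to\bD(0,M)$. We choose the lifts which
tend to $0$, exponentially fast, on a fixed closed disk in $W$. By the two
constants theorem, after shrinking $V$ about its center, we have
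$|G_n|\le Me^{-n\delta/C}$ on $W$ for all $n\ge n_0$. Hence, if
$n\ge n(\delta):=\lceil C\delta^{-1}\log(1/\delta)\rceil$ with $C$ large,
then $|G_n|<r/8$, and so $G_n\in\tilde\psi_\mu(\bD(0,r/2))$. Applying
$\phi_\mu\circ\Pi_\mu$, we obtain
\begin{equation}\label{eq:expansion}
 |\mu^nu|<r/2\quad\text{and}\quad G_n=\sum_{k\ge1}A_k\mu^{nk}
 \quad\text{for }n\ge n(\delta).
\end{equation}
Set
\begin{gather*}
 R_{n,k}:=\mu^{-nk}G_n-\sum_{l=1}^{k-1}A_l\mu^{-n(k-l)}.
\end{gather*}
By \eqref{eq:expansion}, $R_{n,k}\to A_k$ locally uniformly on $W$ as
$n\to\infty$. We have $|\mu|^{-n}\le\delta^{-C}$ for $n\le n(\delta)$, so
\eqref{eq:expansion} also gives $|u|/r\le\delta^{-C}$. Treating the cases
$n<n(\delta)$ and $n\ge n(\delta)$ separately, we get
\begin{equation}\label{eq:tempered}
 |A_k|\le M\delta^{-Ck}\quad\text{and}\quad|R_{n,k}|\le\delta^{-C_k}
 \quad\text{on }W,
\end{equation}
where $C$ is independent of $k$, and $C_k$ is independent of $n\ge n_0$.

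Let $W''\subsetneq W'\subsetneq W$ be concentric half-disks. The function
$\log(1/\delta)$ is integrable on the semicircle in $\partial W'$, and the
Poisson kernel of $W'$ on that semicircle is $O(\delta(\mu))$ for
$\mu\in W''$. Hence, for a bounded holomorphic function $R$ on $W'$ and
constants $M',b>0$,
\begin{equation}\label{eq:poisson}
 |R|\le M'\text{ a.e.\ on the diameter, and }|R|\le M'\delta^{-b}
 \text{ on }W'
 \quad\Longrightarrow\quad|R|\le M'|\mu|^{-Cb}\text{ on }W'',
\end{equation}
where $C$ depends only on $W'$ and $W''$.

We claim that $A_k$ is bounded on every such $W'$, and that its boundary
values satisfy $|A_k|\le M$ a.e.\ on $I$. Assume this for all smaller
indices. Then each $R_{n,k}$ is bounded on every $W'$, with boundary values
of modulus at most $kM$. By \eqref{eq:tempered} and \eqref{eq:poisson}, the
sequence $(R_{n,k})_n$ is uniformly bounded on every $W''$. Thus $A_k$ is
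bounded there, and the boundary values of $R_{n,k}$ tend to those of $A_k$
in the weak-$*$ topology of $L^\infty$. By the Riemann--Lebesgue lemma, the
terms $A_l\mu^{-n(k-l)}$, $l<k$, tend to $0$ in this topology. So $A_k$ is
the weak-$*$ limit of $\mu^{-nk}G_n$, which has modulus at most $M$ on $I$.
This proves the claim.

Now apply \eqref{eq:poisson} to $A_k$, with $b=Ck$ and with $W',W''$
independent of $k$. This gives \eqref{eq:coeff} on $W''$ for all large $N$.
In particular $|\mu^Nu|<r$, and the right side of \eqref{eq:enter} is
holomorphic on $W''$. For large $N$, it agrees with the left side on a
small disk by \eqref{eq:expansion}, and hence on all of $W''$.
\end{proof}

Since $u_j\not\equiv0$, we have $f_\mu^N(c_j(\mu))\not\equiv0$. We replace
$V$ by a smaller disk centered on $I$ on which $f_\mu^N(c_j(\mu))\ne0$ for
$j=1,2$. By \eqref{eq:enter}, $u_1$ and $u_2$ then have no zeros in $W$.

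\subsection{Radial limits at roots of unity}

In this subsection, $\omega\in I$ is a root of unity of order $q$, and
$\mu_\epsilon:=\omega e^{-\epsilon}$ for small $\epsilon>0$. Let $(c,u)$ be
one of the pairs $(c_j,u_j)$.

\begin{lemma}\label{th:radial}
Let $x\ge-(N-1)/q$, and suppose that
$r(\mu_\epsilon)\ge e^{q\epsilon x}|u(\mu_\epsilon)|$ along a sequence
$\epsilon\to0$. Then $c(\omega)$ lies in the parabolic basin of $0$. With
the normalization $\Phi(c(\omega))=0$, all inverse branches $\chi_l$ extend
univalently to $\{\Re\zeta>-x\}$, and one of them takes the value
$f_\omega^N(c(\omega))$ at $N/q$. The hypothesis always holds for
$x=-(N-1)/q$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:coeff}. The maps
\begin{gather*}
 X_{l,\epsilon}(\zeta):=\psi_{\mu_\epsilon}\bigl(\omega^l
 u(\mu_\epsilon)e^{-q\epsilon\zeta}\bigr),\quad\Re\zeta>-x,\quad
 l\in\bZ/q\bZ,
\end{gather*}
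omit the three repelling points. So they converge, along a subsequence, to
maps $X_l$ which satisfy \eqref{eq:branches} for $f_\omega$. By
\eqref{eq:enter}, $X_N(N/q)=f_\omega^N(c(\omega))\ne0$.

By the Schwarz--Pick lemma, for real $\zeta\ge T$, the spherical distance
from $X_{N,\epsilon}(\zeta)$ to its image $X_{N,\epsilon}(\zeta+1)$ under
$f^q_{\mu_\epsilon}$ is at most $C/(T+x)$. Take any small circle centered
at $0$. It contains no fixed point of $f_\omega^q$. Hence, for large $T$
and small $\epsilon$, the curve $X_{N,\epsilon}([T,\infty))$ misses this
circle. As the curve tends to $0$, it lies inside the circle. Therefore
$X_N(\zeta)\to0$ as $\zeta\to+\infty$, and no $X_l$ is constant.

On each compact set, $X_{l,\epsilon}$ is injective for small $\epsilon$.
So $X_l$ is univalent and omits three points. Its image is open and
forward invariant under $f_\omega^q$, hence lies in the Fatou set, and so
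in the parabolic basin of $0$. The map $\Phi\circ X_l$ commutes with
$\zeta\mapsto\zeta+1$. The induced self-map of $\bC/\bZ$ is injective,
because $X_l$ is injective and $\Phi$ is injective on each petal. Thus
$\Phi\circ X_l$ is a translation. Evaluating $\Phi\circ X_N$ at $N/q$ and
using \eqref{eq:branches}, we see that each of these translations is the
identity. So the $X_l$ are the inverse branches of $\Phi$.
\end{proof}

\begin{lemma}\label{th:exposed}
If $c(\omega)$ is exposed, then
$\displaystyle\limsup_{\epsilon\to0}\frac1\epsilon
\log\frac{r(\mu_\epsilon)}{|u(\mu_\epsilon)|}\le0$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{th:radial} applies with some $x>0$, and then
$\chi_l(0)=c(\omega)$ for some $l$. This is impossible, since
$f_\omega\circ\chi_l$ is univalent by \eqref{eq:branches}.
\end{proof}

\begin{lemma}\label{th:values}
We have $\bigl(u_2(\mu_\epsilon)/u_1(\mu_\epsilon)\bigr)^{2q}\to1$ as
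$\epsilon\to0$.
\end{lemma}

\begin{proof}
Let $\kappa\in\{q,2q\}$ be the number of attracting petals of $f_\omega$.
We remove the non-resonant terms by a polynomial change of variable which
is tangent to the identity and holomorphic in $\mu$. Then
\begin{gather*}
 f_\mu^q(z)=\mu^qz\bigl(1+b_q(\mu)z^q+b_{2q}(\mu)z^{2q}+O(z^{2q+1})\bigr),
\end{gather*}
where $b_\kappa(\omega)\ne0$, and $b_q(\omega)=0$ if $\kappa=2q$. Set
$Y:=-1/(\kappa b_\kappa(\omega)z^\kappa)$ and $s:=q\kappa\epsilon$. Fix a
small $\eta>0$. There is $Y_*$ such that, for small $\epsilon$, an orbit of
$f^q_{\mu_\epsilon}$ satisfies
\begin{gather*}
 Y_{n+1}=e^s\bigl(Y_n+1+O(\eta)+O(\epsilon|Y_n|^{1/2})\bigr)
 \quad\text{whenever }|Y_n|\ge Y_*.
\end{gather*}
By Lemma \ref{th:radial}, we can fix $k$ such that the orbit starting at
$f_{\mu_\epsilon}^{qk}(c(\mu_\epsilon))$ has $\Re Y_0>Y_*$, with $Y_0$
bounded as $\epsilon\to0$. Set $Z_n:=e^{-ns}Y_n$. If $\Re Z_l>Y_*$ and
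$|Z_l|\le3/s$ for all $l<n$, then
\begin{gather*}
 Z_n-Z_0=\sum_{l<n}\bigl((1+O(\eta))e^{-ls}+O(\sqrt\epsilon\,e^{-ls/2})\bigr)
 =\bigl(1+O(\eta+\sqrt\epsilon)\bigr)\sum_{l<n}e^{-ls},
\end{gather*}
because $\sum_{l<n}e^{-ls/2}\le2\sum_{l<n}e^{-ls}$. So the two conditions
hold for $l=n$ as well, and the formula holds for all $n$. Letting
$n\to\infty$, we get
\begin{gather*}
 \frac{-s}{\kappa b_\kappa(\omega)\,(e^{-qk\epsilon}u(\mu_\epsilon))^\kappa}
 =s\lim_{n\to\infty}Z_n=1+O(\eta)+o(1)\quad\text{as }\epsilon\to0.
\end{gather*}
Since $\eta$ is arbitrary, $u(\mu_\epsilon)^\kappa/s$ tends to
$-1/(\kappa b_\kappa(\omega))$. This limit is the same for $u_1$ and $u_2$.
\end{proof}

\subsection{Symmetry of the horn map}

We say that there is a \emph{relation} at $\omega$ if
$f_\omega^{n_1}(c_1(\omega))=f_\omega^{n_2}(c_2(\omega))$ for some
$n_1,n_2\ge0$.

\begin{lemma}\label{th:horn}
Let $\omega\in I$ be a root of unity at which $0$ is non-degenerate. In the
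notation of Subsection \ref{sec:implosion}, let $x_j\in B$ be a point of
the forward orbit of $c_j(\omega)$, $j=1,2$.
\begin{enumerate}[{\rm(i)}]
\item $\Phi(x_2)-\Phi(x_1)\in\frac12\bZ$.
\item If there is no relation at $\omega$, then both critical points are
exposed.
\item If $x_1=x_2=x$, then $L_0(x)$ and $L_0^2(x)$ are distinct points of
$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $x_j$ exist by Lemma \ref{th:radial}. Let
$x_j(\mu)=f_\mu^{n_j}(c_j(\mu))$ be their continuations, and set
$v_j:=e^{2\pi i\Phi(x_j)}$.

\emph{Step 1: the orbit of $\rho v_j$ under $\rho h$ stays in $U$ for every
$\rho\in\bD$.} Set $\zeta_1(\sigma):=\Phi(x_j)+\sigma$ and
$\zeta_{k+1}(\sigma):=E(\zeta_k(\sigma))+\sigma$. Assume that
$\zeta_l(\bH)\subset\tilde U$ for all $l<k$. Then $\zeta_k$ is holomorphic
on $\bH$, and $\zeta_k(\sigma)=\Phi(x_j)+k\sigma+o(1)$ as
$\Im\sigma\to\infty$. By Theorem \ref{th:lavaurs},
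\begin{gather*}
 \lim_{n\to\infty}f_{\mu_n(\sigma)}^{kq_n}\bigl(x_j(\mu_n(\sigma))\bigr)
 =\Psi(\zeta_k(\sigma))\quad\text{locally uniformly on }\bH.
\end{gather*}
The points on the left are attracted to $0$, since $|\mu_n(\sigma)|<1$. So,
by Hurwitz's theorem, the non-constant map $\Psi\circ\zeta_k$ omits every
repelling periodic point of $f_\omega$. Being open, it omits the Julia
set, and hence $\zeta_k(\bH)\subset\tilde U$. With $\rho=e^{2\pi i\sigma}$
and $w_k=e^{2\pi i\zeta_k}$, we obtain holomorphic maps $w_k:\bD\to U$ such
that $w_1=\rho v_j$ and $w_{k+1}=\rho h(w_k)$.

\emph{Step 2: a coefficient bound.} The Koenigs function
$\lim_n\rho^{-n}(\rho h)^n(w)$ of $\rho h$ is holomorphic near
$(\rho,w)=(0,0)$, and equals $h(w)$ at $\rho=0$. Let $\hat\psi_\rho$ be its
local inverse, so that $\hat\psi_0=h^{-1}$. The function
$\hat u_j(\rho):=\lim_n\rho^{-n}w_n(\rho)$ is holomorphic near $0$, with
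$\hat u_j(0)=v_j$, and $w_n=\hat\psi_\rho(\rho^n\hat u_j)$ for small
$\rho$. Let $\Pi:(\bD,0)\to(U,0)$ be a universal covering, and write
\begin{gather*}
 \Pi^{-1}\circ\hat\psi_\rho(w)=\sum_{k\ge1}\hat a_k(\rho)w^k
 \quad\text{and}\quad\hat A_k:=\hat a_k\hat u_j^k.
\end{gather*}
The lift $\tilde w_n:(\bD,0)\to(\bD,0)$ of $w_n$ equals
$\sum_k\hat A_k\rho^{nk}$ near $0$.

We claim that $\hat A_k$ extends holomorphically to $\bD$, with
$|\hat A_k|\le1$. Assume this for all smaller indices. Then
$\rho^{-nk}\tilde w_n-\sum_{l<k}\hat A_l\rho^{-n(k-l)}$ is holomorphic on
$\bD$, is bounded by $k$ by the maximum principle, and tends to $\hat A_k$
near $0$. So $\hat A_k$ extends to a bounded function on $\bD$. As in the
proof of Lemma \ref{th:enter}, its boundary values are the weak-$*$ limit
of $\rho^{-nk}\tilde w_n$. This proves the claim.

\emph{Step 3: $\hat u_2/\hat u_1$ is constant.} Let $\bD(0,R)$ be the
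largest disk on which the branch of $h^{-1}$ fixing $0$ is defined. It is
bounded, since $U$ is hyperbolic. By Theorem \ref{th:covering}, this branch
extends to a continuous map of the closed disk into $U$. The set $\Sigma$
of boundary points at which it is not analytic is non-empty. It consists of
the points sent to critical points of $h$, so $\Sigma\subset\{v_1,v_2\}$.
We may assume that $v_1\in\Sigma$. The series $\sum_k\hat a_k(0)w^k$ then
has radius of convergence $R=|v_1|$.

Let $\langle\cdot\rangle$ denote the mean over a small circle centered at
$\rho=0$. By Step 2 for $j=1,2$,
\begin{gather*}
 \frac1k\log|\hat a_k(0)|\le\frac1k\bigl\langle\log|\hat a_k|\bigr\rangle
 \le-\bigl\langle\max\{\log|\hat u_1|,\log|\hat u_2|\}\bigr\rangle.
\end{gather*}
Taking the upper limit in $k$, we get
\begin{gather*}
 \bigl\langle\max\{\log|\hat u_1|,\log|\hat u_2|\}\bigr\rangle
 \le\log R=\bigl\langle\log|\hat u_1|\bigr\rangle.
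\end{gather*}
Thus $|\hat u_2|\le|\hat u_1|$ near $0$. In particular
$R=\max_j|v_j|$, so $\chi=\Psi\circ E^{-1}$ continues to the half-plane
$\{\Im\zeta>\min_j\Im\Phi(x_j)\}$.

The same argument applies to the complex conjugate family
$\overline{f_{\bar\mu}(\bar z)}$ at $\bar\omega$, and shows that $\chi$
continues to $\{\Im\zeta<\max_j\Im\Phi(x_j)\}$. If
$\Im\Phi(x_1)\ne\Im\Phi(x_2)$, then the two continuations would give a
non-constant holomorphic map $\bC\to B$. Hence $|v_1|=|v_2|$. By the
maximum principle, $\hat u_2=\xi\hat u_1$, where $\xi:=v_2/v_1$.

\emph{Step 4: proof of {\rm(i)}.} Set $h^\xi(w):=\xi^{-1}h(\xi w)$. The
function $\xi^{-1}\hat u_2$ is obtained from $(h^\xi,v_1)$ in the same way
as $\hat u_1$ is from $(h,v_1)$. Suppose that
$h^\xi(w)-h(w)=bw^k+O(w^{k+1})$ with $b\ne0$, so that $k\ge2$. Since
\begin{gather*}
 \hat u_1=v_1\prod_{n\ge1}\frac{h(w_n)}{w_n},\quad\text{where }
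 w_1=\rho v_1\text{ and }w_n=O(\rho^n),
\end{gather*}
we would have $\xi^{-1}\hat u_2-\hat u_1=bv_1^k\rho^{k-1}+O(\rho^k)$,
contrary to Step 3. So $h(\xi w)=\xi h(w)$ near $0$, and
$\xi\Sigma=\Sigma$. As $v_1\in\Sigma\subset\{v_1,\xi v_1\}$, we conclude
that $\xi=\pm1$, which is (i), and that $\Sigma=\{v_1,v_2\}$.

\emph{Step 5: proof of {\rm(ii)}.} Replacing $x_j$ by an iterate, we may
assume that it lies in the petal. Extend $E^{-1}$ and $\chi$ continuously
to $\{\Im\zeta\ge\Im\Phi(x_j)\}$. Since $v_j\in\Sigma$, the point
$\zeta^*:=E^{-1}(\Phi(x_j))$ is critical for $E=\Phi\circ\Psi$. We have
$\Psi(\zeta^*)=x_j$ and $\Phi'(x_j)\ne0$, so $\zeta^*$ is critical for
$\Psi$. As $\Psi$ is univalent on a left half-plane, for large $k$ the
point $\Psi(\zeta^*-k)=\chi(\Phi(x_j)-k)$ is critical for $f_\omega^{qk}$.
Thus $f_\omega^l(\chi(\Phi(x_j)-k))$ is a critical point of $f_\omega$ for
some $l<qk$. Its forward orbit contains $x_j$, so it is $c_j(\omega)$ if
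there is no relation. The inverse branch
$\zeta\mapsto f_\omega^l(\chi(\zeta-l/q))$ shows that it is exposed.

\emph{Step 6: proof of {\rm(iii)}.} Here $v:=v_1=v_2$ is the only critical
value of $h$. The map $h$ is not the identity, so it has an attracting
petal at $0$. We follow Fatou's argument. If the orbit of $v$ under $h$ did
not enter this petal, then by Theorem \ref{th:covering} the inverse Fatou
coordinate of the petal would continue to a non-constant map $\bC\to U$.
Hence the orbit of $v$ stays in $U\setminus\{0\}$ and is infinite. So
$L_0^k(x)\in B$ and $e^{2\pi i\Phi(L_0^k(x))}=h^k(v)$ for every $k$, which
gives (iii).
\end{proof}

\subsection{End of the proof}

\emph{Case 1: there is a relation at some root of unity $\omega\in I$.}
Both critical points are then attracted by the same cycle of petals, so $0$
is non-degenerate. Choose $n_1,n_2\ge N$ such that
$x_j(\mu):=f_\mu^{n_j}(c_j(\mu))$ satisfy $x_1(\omega)=x_2(\omega)=:x\in B$.
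Let $\omega_n:=\mu_n(0)$ be the roots of unity of order $q_n$ from
\eqref{eq:phase}.

By Lemma \ref{th:radial} at $\omega_n$, there are translates $X_{j,n}$ of
inverse branches for $f_{\omega_n}$, univalent on half-planes containing
$\{\Re\zeta\ge0\}$, such that
\begin{gather*}
 X_{j,n}(0)=x_j(\omega_n)\quad\text{and}\quad
 X_{j,n}(\zeta+1)=f_{\omega_n}^{q_n}(X_{j,n}(\zeta)).
\end{gather*}
They omit the three repelling points. By Theorem \ref{th:lavaurs} and Lemma
\ref{th:horn}(iii), $X_{j,n}(1)$ and $X_{j,n}(2)$ tend to the distinct
points $L_0(x)$ and $L_0^2(x)$. So a subsequence of $(X_{1,n})$ converges
on $\{\Re\zeta>0\}$ to a non-constant map. By Hurwitz's theorem, along this
subsequence,
\begin{gather*}
 X_{2,n}(1)=X_{1,n}(\zeta_n)\quad\text{for some }\zeta_n\to1.
\end{gather*}
In particular, the postcritical points $X_{1,n}(1)$ and $X_{2,n}(1)$ lie in
the same component of the immediate basin of $f_{\omega_n}$, so $0$ is
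non-degenerate for $f_{\omega_n}$. Lemma \ref{th:horn}(i) at $\omega_n$
gives $\zeta_n-1\in\frac12\bZ$, and so $\zeta_n=1$ for large $n$. Then
$X_{1,n}$ and $X_{2,n}$ invert the same Fatou coordinate on the same petal,
and therefore coincide. Thus $x_1(\omega_n)=x_2(\omega_n)$ for infinitely
many $n$. It follows that $x_1\equiv x_2$ on $V$, and
$u_2=\mu^{n_1-n_2}u_1$.

\emph{Case 2: there is no relation at any root of unity in $I$.}
By Lemmas \ref{th:degenerate} and \ref{th:horn}(ii), both critical points
are exposed at every root of unity in $I$. By \eqref{eq:coeff}, the
subharmonic functions $k^{-1}\log(|a_k|/M)-N\delta$ are minorants of
$\min_j(-\log|u_j|)$ on $W$. So this superharmonic function has a greatest
harmonic minorant $H$, which dominates all of them. Letting $k\to\infty$,
we get $-\log r-N\delta\le H$. The harmonic functions
$H_j:=-\log|u_j|-H$ therefore satisfy
\begin{gather*}
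 0\le H_j\le\log\frac{r}{|u_j|}+N\delta.
\end{gather*}
By Lemma \ref{th:exposed}, $\limsup H_j/\delta\le N$ along the radius at
every root of unity in $I$.

We work in the coordinate $\tau$. Let $m_j$ be the positive boundary
measure of $H_j$, and let $I'\subset I$ be a compact interval. The radial
bound gives
\begin{gather*}
 \int_{I'}\frac{\rd m_j(y)}{(y-y_0)^2}\le C
 \quad\text{for every }y_0\in I'\cap\bQ,
\end{gather*}
with $C$ independent of $y_0$. So $m_j(J)\le C|J|^2$ for every interval
$J\subset I'$, and $m_j$ vanishes on $I$. Thus $H_j$ tends to $0$ at every
point of $I$, and so does $\log|u_2/u_1|=H_1-H_2$. By the reflection
principle, $u_2/u_1=e^{2\pi is(\tau)}$ for a function $s$ holomorphic on
$V$.

By Lemma \ref{th:values}, $s(p/q)\in\frac1{2q}\bZ$ for every fraction
$p/q\in I$, reduced or not. For $p/q\in I'$ and large $q$, the number
\begin{gather*}
 s\Bigl(\frac{p+1}q\Bigr)-2s\Bigl(\frac pq\Bigr)+s\Bigl(\frac{p-1}q\Bigr)
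 =\frac{s''(p/q)+o(1)}{q^2}
\end{gather*}
belongs to $\frac1{2q}\bZ$, and so vanishes. Hence $s''\equiv0$, say
$s(\tau)=s_1\tau+s_0$. The first differences give $2s_1\in\bZ$. Then
$2qs_0\in\bZ$ for all large $q$, so $2s_0\in\bZ$. Therefore
$(u_2/u_1)^2=\mu^{2s_1}$. This completes the proof of Theorem
\ref{th:rigid}.\qed

\section{Proof of Theorem \ref{th:neutral}}\label{sec:neutral}

Fix $\lambda=e^{2\pi i\theta}$ with $\theta$ irrational. We use the
notation of Subsection \ref{sec:hedgehog}. The main step says that, near
$(\lambda,1)$, a bound on the orbit of $c$ implies a bound on its speed.

\begin{lemma}\label{th:speed}
For every $A>2$, there are $\eta,K>0$ with the following property. Let
$\alpha\in\bD\cap\bD(\lambda,\eta)$ and $\beta\in\bD(1,\eta)$. If
\begin{equation}\label{eq:good}
 \lim_{k\to\infty}z_k(\alpha,\beta)=0\quad\text{and}\quad
 \sup_{k\ge0}|z_k(\alpha,\beta)|<A,
\end{equation}
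then $|\partial_\beta z_k(\alpha,\beta)|\le K$ for every $k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:neutral} using Lemma \ref{th:speed}]
Let $A_0,\eta_0$ be as in Lemma \ref{th:initial}, and apply Lemma
\ref{th:speed} with $A=A_0+2$. Set $r_0:=\min\{\eta/2,1/K\}$, and fix a
real $\beta_0<1$ with $1-\beta_0<\min\{r_0,\eta_0\}$.

Let $\alpha\in\bD$ be close to $\lambda$. The set of $\beta\in\bD(1,\eta)$
which satisfy \eqref{eq:good} is open and contains $\beta_0$. Let
$\bD(\beta_0,r)$ be the largest disk about $\beta_0$ in it, and suppose
that $r<r_0$. The functions $z_k(\alpha,\cdot)$ are $K$-Lipschitz on this
disk and tend to $0$ on it. So on the closed disk they tend to $0$ and are
bounded by $A_0+1$. This contradicts the maximality of $r$. Hence
$|z_k(\alpha,\cdot)|<A$ on $\bD(\beta_0,r_0)$ for every $k$. Letting
$\alpha\to\lambda$, we see that $c$ is passive in the family
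$(F_{\lambda,\beta})_\beta$ on $\bD(\beta_0,r_0)$, which contains $1$.

For $\beta$ near $1$ and $s=\pm\sqrt{1-\lambda\beta}$, the map
$F_{\lambda,\beta}$ is conjugate, holomorphically in $\beta$, to the map
$f_{t(s)}$ given by \eqref{eq:cover}. At $\beta=1$ we have
$t(s)=\mp2\sqrt{1-\lambda}$. So one critical point is passive at each of
these two parameters. The other one is active, because there is a
non-persistent parabolic fixed point \cite{MSS,Lyubich83}.
\end{proof}

In the rest of this section we prove Lemma \ref{th:speed} by contradiction.
Suppose that $(\alpha_j,\beta_j)\to(\lambda,1)$ satisfy $|\alpha_j|<1$ and
\eqref{eq:good}, and that
$|\partial_\beta z_{k_j}(\alpha_j,\beta_j)|\to\infty$. These conditions are
open, so we may assume that $z_k(\alpha_j,\beta_j)\ne0$ for all $k$. For
each $j$, the points $z_k$ are then distinct.

Write $F_j:=F_{\alpha_j,\beta_j}$ and $F:=F_{\lambda,1}$, so that
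$F(z)=z+\lambda-1+O(1/z)$ at $\infty$. Let $P_j$ be the closure of the orbit
of $c$ under $F_j$. We may assume that $P_j\to P$ in the Hausdorff
topology. Then $F(P)\subset P\subset\{|z|\le A\}$. So $P$ misses the
immediate parabolic basin $\cB$ of $\infty$, and it misses the pole $-1$.
The critical point in $\cB$ must be $c'$, and $\cB$ is connected and
completely invariant. For large $j$, the orbit of $c'$ under $F_j$ leaves
$\{|z|\le A\}$, so $c',F_j(c')\notin P_j$. Let $\Omega$ be the component of
$\bP^1\setminus P$ which contains $\infty$. It contains $\cB$ and the point
$-1\in\partial\cB$.

\subsection{A quadratic differential}\label{sec:qd}

Fix a large $j$, and write $k=k_j$. For $w\in\bC\setminus\{0\}$, set
$e_w(z):=z/(z-w)$. Let $g$ belong to the $k$-dimensional space spanned by
$1,e_{z_1},\ldots,e_{z_{k-1}}$. With $\Delta(z):=zF_j'(z)/F_j(z)$, the
pushforward of $g\,\rd z^2/z^2$ under $F_j$ is $(\cL g)\,\rd z^2/z^2$, where
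\begin{gather*}
 (\cL g)(z)=\sum_{F_j(w)=z}\frac{g(w)}{\Delta(w)^2}.
\end{gather*}
The function $\cL g$ has the same values as $g$ at $0$ and $\infty$. Its
poles are simple, and lie at the critical values and at the images of the
poles of $g$. So
\begin{equation}\label{eq:image}
 \cL g-g=\sum_wb_we_w,\quad\text{where }
 w\in\{z_1,\ldots,z_k,F_j(c')\}\text{ and }\sum_wb_w=0.
\end{equation}
Let a dot denote the derivative in any direction of the
$(\alpha,\beta)$-plane. Then
\begin{equation}\label{eq:residue}
 g(0)\frac{\dot\alpha}{\alpha}+g(\infty)\frac{\dot\beta}{\beta}
 +\sum_wb_w\frac{\dot w}{w}=0.
\end{equation}
To see this, set
$\xi(z):=\dot F_j(z)/F_j(z)=\dot\alpha/(z+\alpha)-\dot\beta z/(\beta z+1)$,
and sum the residues of the form $(g\xi/\Delta)\,\rd z/z$. The residues at
$0$ and $\infty$ are the first two terms. A term $be_{z_l}$ of $g$
contributes $(b/\Delta(z_l))e_{z_{l+1}}$ to $\cL g$, and the residue at
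$z_l$ is
\begin{gather*}
 \frac{b\,\xi(z_l)}{\Delta(z_l)}
 =\frac{b}{\Delta(z_l)}\frac{\dot z_{l+1}}{z_{l+1}}-b\frac{\dot z_l}{z_l}.
\end{gather*}
The critical point $c$, with $v=F_j(c)$, contributes
$g(c)(c\Delta'(c))^{-1}e_v$ to $\cL g$, and the residue at $c$ is
$g(c)(c\Delta'(c))^{-1}\dot v/v$. The same holds at $c'$, and there are no
other poles.

If $\cL g=g$, then $g(0)=0$ by \eqref{eq:residue}. Moreover $g$ has no
pole, since its last pole $z_l$ would give a pole of $\cL g$ at $z_{l+1}$.
So $\cL-1$ is injective. The functions on the right of \eqref{eq:image}
also form a $k$-dimensional space. Hence there is $g_j$ such that
$Q_j:=g_j\,\rd z^2/z^2$ satisfies
\begin{equation}\label{eq:invariance}
 (F_j)_*Q_j-Q_j=R_j:=z_k(e_{z_k}-e_{z_1})\frac{\rd z^2}{z^2}
 =\frac{z_k(z_k-z_1)\,\rd z^2}{z(z-z_1)(z-z_k)}.
\end{equation}
Since $z_1$ stays away from $0$, the poles and the residues of $R_j$ are
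bounded. So $(R_j)$ is bounded in $L^1(\bC)$, and in $L^{3/2}$ on bounded
sets. By \eqref{eq:residue},
$g_j(\infty)=-\beta_j\bigl(\partial_\beta z_k-(z_k/z_1)\partial_\beta z_1\bigr)$.
As $g_j$ is holomorphic on $\{A<|z|\le\infty\}$, we get
\begin{gather*}
 M_j:=\max_{|z|=2A}|g_j|\ge|g_j(\infty)|\to\infty.
\end{gather*}

Next we use Epstein's mass balance \cite{Epstein99}. Comparing the integral
of $|Q_j|$ over $\{\epsilon<|z|<1/\epsilon\}$ with that over the preimage
of this annulus, we find
\begin{gather*}
 \lim_{\epsilon\to0}\int_{\epsilon<|z|<1/\epsilon}
 \bigl((F_j)_*|Q_j|-|Q_j|\bigr)
 =2\pi|g_j(0)|\log|\alpha_j|+2\pi|g_j(\infty)|\log|\beta_j|.
\end{gather*}
Since $|\alpha_j|<1$ and $|\beta_j|\to1$, this and \eqref{eq:invariance}
give
\begin{equation}\label{eq:decay}
 0\le\int_\bC\bigl((F_j)_*|Q_j|-|(F_j)_*Q_j|\bigr)
 \le\int_\bC|R_j|+2\pi M_j\bigl|\log|\beta_j|\bigr|=o(M_j).
\end{equation}

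\subsection{Compactness}

\begin{lemma}\label{th:compact}
The functions $g_j/M_j$ are uniformly bounded, for large $j$, on each
compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Set $Y:=P\cup\{\infty\}\cup\{F^n(c'):n\ge0\}$, so that $F(Y)\subset Y$. The
set $Y\cap\Omega$ is countable and $\Omega\setminus Y$ is connected. Let
$D\Subset\tilde D\Subset\Omega\setminus Y$ be smooth Jordan domains such
that $D$ meets $\cB$. Every point of $\Omega\setminus Y$ lies in such a
$D$. By the mean value inequality and the maximum principle, it suffices to
show that
\begin{equation}\label{eq:goal}
 \int_D|Q_j|\le CM_j.
\end{equation}

Choose $m_j\to\infty$ so slowly that
\begin{gather*}
 Y_j:=P_j\cup\{\infty\}\cup\{F_j^n(c'):0\le n\le m_j\}\to Y
 \quad\text{and}\quad F_j^{m_j}(c')\to\infty.
\end{gather*}
Let $\varrho_j$ and $\varrho$ be the hyperbolic metrics of
$\bP^1\setminus Y_j$ and $\Omega\setminus Y$. Then $\varrho_j\to\varrho$
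locally uniformly on $\Omega\setminus Y$ \cite{Hejhal74}. So any two points
of $\tilde D$ are joined in $\tilde D$ by a path of $\varrho_j$-length at
most some constant $d_0$. The pullback $F_j^*\varrho_j$ is the hyperbolic
metric of $\bP^1\setminus F_j^{-1}(Y_j)$, so it dominates that of
$\bC\setminus\{0,z_1\}$. Fix $A'$ so large that
$O:=\{A'\le|z|\le\infty\}$ has the following properties for large $j$:
\begin{itemize}
\item $O\cap\overline{\tilde D}=\emptyset$, $\partial O\cap F^{-1}(Y)=\emptyset$,
and $F_j^{-1}(\bP^1\setminus O)\subset\bD(0,2A')$;
\item every path of $F_j^*\varrho_j$-length at most $d_0$ which meets $O$
lies in $\{|z|>2A\}$.
\end{itemize}

We claim that, for large $j$,
\begin{equation}\label{eq:expand}
 Y_j\setminus O\subset F_j^{-1}(Y_j),\quad\text{and}\quad
 \varrho_j\le F_j^*\varrho_j\quad\text{outside }O\cup F_j^{-1}(Y_j).
\end{equation}
The inclusion holds because $F_j^{m_j}(c')\in O$. The component of
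$\bP^1\setminus F^{-1}(Y)$ which contains $\partial O$ is a proper
subdomain of $\Omega\setminus Y$, since it omits $-1$. Hence
$\varrho<F^*\varrho$ on $\partial O$, and $\varrho_j<F_j^*\varrho_j$ there
for large $j$. Consider the metric on $\bP^1\setminus F_j^{-1}(Y_j)$ which
equals $F_j^*\varrho_j$ on $O$ and $\max\{\varrho_j,F_j^*\varrho_j\}$
outside $O$. It is ultrahyperbolic, so it is at most $F_j^*\varrho_j$ by
Ahlfors's lemma \cite[Chapter 1]{Ahlfors73}. This proves
\eqref{eq:expand}.

We now define a tree of inverse branches $\gamma$ on $\tilde D$ of iterates
$F_j^{|\gamma|}$. The identity is \emph{live}. The image of a live branch
misses $Y_j$, which contains both critical values, so the branch has two
lifts under $F_j$. A lift is \emph{stopped} if its image meets $O$.
Otherwise it is live, and its image misses $Y_j$ by \eqref{eq:expand}. By
induction, \eqref{eq:expand} gives $\gamma^*\varrho_j\le\varrho_j$ for every
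live $\gamma$. By the choice of $A'$, the images of all branches lie in
$\bD(0,2A')$, and those of the stopped ones lie in $\{|z|>2A\}$, where
$|g_j|\le M_j$.

Choose a disk $D'\Subset D\cap\cB$ and $n_0$ such that
$F^{n_0}(\overline{D'})$ lies in the interior of $O$, and
$F^n(\overline{D'})$ misses $\overline{D'}$ for $1\le n\le n_0$. The same
then holds for $F_j$. So an $F_j$-orbit cannot return from $D'$ to $D'$
without visiting $O$. It follows that the sets $\gamma(D')$, for all live
or stopped $\gamma$, are pairwise disjoint. By Koebe's theorem,
$\gamma(D)$ lies in a disk whose area is at most $C\area\gamma(D')$. Let
$\varphi^*$ be the Hardy--Littlewood maximal function of
$\varphi\in L^{3/2}(\bC)$. As in \cite{Bojarski88}, for every set $\Gamma$
of branches in the tree,
\begin{equation}\label{eq:maximal}
 \sum_{\gamma\in\Gamma}\int_{\gamma(D)}|\varphi|
 \le C\sum_{\gamma\in\Gamma}\int_{\gamma(D')}\varphi^*
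 \le C\|\varphi\|_{3/2}
 \Bigl(\sum_{\gamma\in\Gamma}\area\gamma(D')\Bigr)^{1/3},
\end{equation}
with $C$ independent of $j$ and $\Gamma$.

Iterating \eqref{eq:invariance}, we have, for every $n$,
\begin{gather*}
 \int_D|Q_j|\le
 \sum_{\gamma\text{ stopped}}\int_{\gamma(D)}|Q_j|
 +\sum_{\gamma\text{ live}}\int_{\gamma(D)}|R_j|
 +\sum_{\gamma\text{ live},\ |\gamma|=n}\int_{\gamma(D)}|Q_j|.
\end{gather*}
By \eqref{eq:maximal}, the first sum is at most $CM_j$ and the second is at
most $C$. Now fix $j$. The attracting fixed point $0$ has a forward
invariant neighborhood disjoint from $\tilde D$, and all the sets
$\gamma(D)$ miss it. On the rest of $\bD(0,2A')$, the differential $Q_j$
has only simple poles, so it is in $L^{3/2}$ there. By \eqref{eq:maximal}
and the disjointness of the sets $\gamma(D')$, the third sum tends to $0$
as $n\to\infty$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{End of the proof of Lemma \ref{th:speed}}

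By Lemma \ref{th:compact}, a subsequence of $(g_j/M_j)$ converges to a
holomorphic function $g$ on $\Omega$, with $\max_{|z|=2A}|g|=1$. Set
$Q:=g\,\rd z^2/z^2\not\equiv0$. Let $\iota$ be the involution such that
$F\circ\iota=F$. It preserves $\cB$. Dividing \eqref{eq:invariance} and
\eqref{eq:decay} by $M_j$, passing to the limit, and pulling back by $F$,
we obtain
\begin{gather*}
 F^*Q=Q+\iota^*Q\quad\text{and}\quad|Q+\iota^*Q|=|Q|+|\iota^*Q|
 \quad\text{on }\cB.
\end{gather*}
By the second equality, the meromorphic function $\iota^*Q/Q$ on $\cB$ is a
positive constant. This constant is $1$, since $\iota$ is an involution.
So $F^*Q=2Q$ on $\cB$, and hence near $\infty$. But $Q$ is meromorphic at
$\infty$ and $F$ is tangent to the identity there, so $F^*Q/Q\to1$ at
$\infty$. This contradiction proves Lemma \ref{th:speed}, and with it
Theorem \ref{th:neutral}.\qed

\appendix
\section{Proof of Lemma \ref{th:initial}}\label{sec:appendix}

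We compare $F_{\alpha,\beta}$ with the polynomial $F_{\alpha,0}$ by a
quasiconformal map whose dilatation is bounded in $L^1$. The area estimate
in Step 4 follows the idea of \cite{Haissinsky98}, and the extension in
Step 2 is of the kind introduced by Yoccoz (see \cite{PZ04}). Throughout,
$\alpha\in\bD$ is close to $\lambda$, and $\beta\in(0,1)$ is close to $1$.
All constants are independent of $\alpha$ and $\beta$. Let $b:=1-\alpha$ be
the repelling fixed point of $F_{\alpha,0}$.

\emph{Step 1: there is $\kappa>0$ such that
$|z_k(\alpha,0)-b|\ge\kappa$ for every $k$.}
The polynomial $p_k(\alpha):=z_k(\alpha,0)-(1-\alpha)$ has no zeros in
$\bD$, is bounded by $4$ there, and satisfies $p_k(0)=-1$. So
$\log(4/|p_k|)$ is the Poisson integral of a positive measure of mass
$\log4$. By Theorem \ref{th:DL} and the continuity of $p_k$, the density of
this measure is bounded, uniformly in $k$, on an arc of $\partial\bD$ about
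$\lambda$. Hence $\log(4/|p_k|)$ is uniformly bounded on a neighborhood of
$\lambda$ in $\bD$.

\emph{Step 2: the comparison map.}
On the basin of $\infty$, the map $F_{\alpha,\beta}$ is conformally
conjugate to the Blaschke product
\begin{gather*}
 G(w):=\frac{w^2+a}{1+aw^2}\quad\text{on }\bD,\quad\text{where }
 a:=\frac{\beta}{2+\beta}<\frac13.
\end{gather*}
Indeed, the attracting fixed point of $G$ has multiplier $\beta$. We have
$1\le|G'|\le4$ on $\partial\bD$, and $G'(1)=2/(1+\beta)$. Let
$\ell:\bR\to\bR$ be the increasing homeomorphism such that $\ell(0)=0$,
$\ell(x+1)=\ell(x)+1$, and $G(e^{2\pi i\ell(x)})=e^{2\pi i\ell(2x)}$. It is
quasisymmetric, since $G$ is expanding on $\partial\bD$.

For a dyadic interval $I$ of length $2^{-m}$, $m\ge0$, let $3I$ be its
union with its two neighbors, and set
$S_I:=I\times[2^{-m-1},2^{-m}]\subset\bH$. Cut $S_I$ into three triangles
by joining the midpoint of the bottom side to the two top corners. Extend
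$\ell$ to $\bH$ by
\begin{gather*}
 \ell(x+i2^{-m}):=\ell(x)+\frac i2\bigl(\ell(x+2^{-m})-\ell(x-2^{-m})\bigr)
 \quad\text{for }x\in2^{-m}\bZ,
\end{gather*}
affinely on the triangles, and by the identity on $\{\Im\zeta\ge1\}$. Cut
$3I$ into six equal intervals, and let $\ell_-$ and $\ell_+$ be the least
and the greatest of the lengths of their images. The three image triangles
are positively oriented, and have diameter at most $C\ell_+$ and area at
least $\ell_-^2/C$. So $\ell$ is a quasiconformal homeomorphism of $\bH$,
and its dilatation on $S_I$ is at most $C(\ell_+/\ell_-)^2$.

Let $\Xi$ be the $1$-periodic B\"ottcher parametrization by $\bH$ of the
basin of $\infty$ of $F_{\alpha,0}$, so that
$F_{\alpha,0}(\Xi(\zeta))=\Xi(2\zeta)$. Let $\Theta$ be the conformal
conjugacy from $G|\bD$ to $F_{\alpha,\beta}$. Define
\begin{gather*}
 h(\Xi(\zeta)):=\Theta(e^{2\pi i\ell(\zeta)}).
\end{gather*}
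On the basin of $0$, let $h$ be the conformal conjugacy from $F_{\alpha,0}$
to $F_{\alpha,\beta}$, which exists because the multipliers are equal. The
two definitions agree on the Julia set, since the doubling map has no
non-trivial orientation preserving self-conjugacy. The Julia set is a
quasicircle, so $h$ is a quasiconformal map of $\bP^1$. It satisfies
\begin{equation}\label{eq:images}
 h(0)=0,\quad h(z_k(\alpha,0))=z_k(\alpha,\beta),\quad
 h(b)=\frac{1-\alpha}{1-\beta}.
\end{equation}

\emph{Step 3: the dilatation.}
For $I$ of length $2^{-m}$, let $l=l(I)\le m$ be the least non-negative
integer such that the closed interval $2^l(3I)$ contains an integer, and
set $n=n(I):=m-l$. Fix $\epsilon>0$. We claim that, for $\beta$ close
enough to $1$,
\begin{equation}\label{eq:ratio}
 \ell_+/\ell_-\le C_\epsilon e^{\epsilon n(I)}.
\end{equation}
As $\beta\to1$, the points $e^{2\pi i\ell(x)}$, for dyadic $x$, converge to
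the corresponding iterated preimages of $1$ under the Blaschke product with
$a=1/3$, whose only fixed point is $1$. So $\ell([1/8,7/8])$ stays in a
compact subset of $(0,1)$. Also, there is $n_1$ such that
$|G'|\le e^\epsilon$ at $e^{2\pi i\ell(x)}$ whenever
$|x|\le3\cdot2^{-n_1}$ and $\beta$ is close to $1$.

Suppose that $l\ge1$. Then $2^{l-1}(3I)$ contains a half-integer and no
integer, so it lies in $[1/8,7/8]$ modulo $1$. The ray $[0,\infty]$ is
forward invariant under $G$ and contains both critical points. So all
inverse branches of the iterates of $G$ are univalent self-maps of
$\bC\setminus[0,\infty)$. By Koebe's theorem and $1\le|G'|\le4$, the
distortion of $G^l$ on the arc $e^{2\pi i\ell(3I)}$ is bounded. It
therefore suffices, for every $l\geq0$, to compare the lengths of the
images $\ell(J)$ of the six equal parts $J$ of $2^l(3I)$.

These lengths are at most $1$. The arc $e^{2\pi i\ell(J)}$ is mapped onto
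$\partial\bD$ by $G^{n+1}$, and $|G'|\le e^\epsilon$ at all but at most
$n_1+1$ of these steps. So
$|\ell(J)|\ge4^{-n_1-1}e^{-\epsilon(n+1)}$, which proves \eqref{eq:ratio}.

\emph{Step 4: the area.}
Set $T_n:=[-3\cdot2^{-n},3\cdot2^{-n}]\times[2^{-n-1},2^{-n}]$. For
$\alpha=\lambda$, the external ray of angle $0$ lands at the repelling
fixed point $b$. The sets $\Xi(T_n)$ are within a bounded hyperbolic
distance of points of this ray, so they shrink to $b$. Take a small disk
about $b$, contained in $\bD(b,\kappa/2)$, on which $F_{\alpha,0}$ is
injective and on which the inverse branch fixing $b$ contracts by a factor
$\vartheta<1$. Fix $n_0\ge3$ such that this disk contains
$\Xi(T_{n_0}\cup T_{n_0+1})$. All this persists for $\alpha$ near
$\lambda$. The inverse branch sends $\Xi(T_n)$ to $\Xi(T_{n+1})$ for
$n\ge n_0$, so
\begin{gather*}
 \Xi(T_n)\subset\bD(b,\kappa/2)\cap\bD(b,C\vartheta^n)
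 \quad\text{for }n\ge n_0.
\end{gather*}

Let $x\in\bR/\bZ$ be a dyadic number with exact denominator $2^l$,
$l\ge0$. By Step 1, there is an inverse branch $\gamma_x$ of
$F_{\alpha,0}^l$ on $\bD(b,\kappa)$ such that
$\gamma_x(\Xi(\zeta))=\Xi(x+2^{-l}\zeta)$ on $\bigcup_{n\ge n_0}T_n$. By
Koebe's theorem,
\begin{gather*}
 \area\Xi(x+2^{-l}T_n)\le C\vartheta^{2n}\area\Xi(x+2^{-l}T_{n_0})
 \quad\text{for }n\ge n_0.
\end{gather*}
As $x$ varies, the sets $\Xi(x+2^{-l}T_{n_0})$ have disjoint interiors and
lie in a fixed bounded set. Every $S_I$ lies in $x+2^{-l(I)}T_{n(I)}$ for
some $x$ with exact denominator $2^{l(I)}$. Hence
\begin{gather*}
 \area\bigcup_{n(I)=n}\Xi(S_I)\le C\vartheta^{2n}\quad\text{for every }n.
\end{gather*}
Choose $\epsilon$ with $e^\epsilon\vartheta<1$. By Step 2 and
\eqref{eq:ratio}, the dilatation of $h$ has integral at most $C$ with
respect to the spherical area. By a change of variable, the Dirichlet
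integral of $h^{-1}$, as a map into the sphere, is at most $C$.

\emph{Step 5: conclusion.}
Let $A_1>2$. By the length--area inequality, there is $R\in(A_1,A_1^2)$
such that the Jordan curve $h^{-1}(\{|z|=R\})$ has spherical length at most
$C/\sqrt{\log A_1}$. If $A_1$ is large, then one side of this curve has so
small a diameter that it contains neither the pair
$\{0,z_0(\alpha,0)\}=\{0,-\alpha/2\}$ nor, by Step 1, any pair
$\{b,z_k(\alpha,0)\}$. Fix such an $A_1$. By \eqref{eq:images} and
$|z_0(\alpha,\beta)|<1$, the first pair lies in $h^{-1}(\{|z|<R\})$. So the
small side is $h^{-1}(\{|z|>R\})$. For $\beta$ close to $1$, we have
$|h(b)|>A_1^2$, so the small side contains $b$. It therefore contains no
point $z_k(\alpha,0)$. By \eqref{eq:images}, this means that
$|z_k(\alpha,\beta)|\le A_0:=A_1^2$ for every $k$.\qed

\end{document}
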